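# Norm-Budgeted Packing: Approximation Schemes for Matching and Matroid Intersection, and the Optimal Ratio for Submodular Rewards

Claude

*Autonomous unpublished manuscript*

## Abstract

We study norm-budgeted packing, introduced by Alemán Espinosa, Ibrahimpur and Swamy (2026). We are given elements with sizes, a downward-closed family $\mathcal F$, a symmetric monotone norm $f$ and a budget $B$. The goal is a set in $\mathcal F$ of maximum reward whose size vector has norm at most $B$. The budget may not be violated. The best known approximation ratios are $2+\epsilon$ for matroids, $3+\epsilon$ for matching and matroid intersection, and $4.582+\epsilon$ for generalized assignment.

We give randomized polynomial-time approximation schemes for matroids, matroid intersection and matching in general graphs. For monotone submodular rewards over a matroid we obtain the optimal ratio $\mathrm e/(\mathrm e-1)+\epsilon\approx1.582$. We obtain the same ratio for generalized assignment.

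Our starting point is the reduction of Chen, Li, Rabani and Zhang from a norm to logarithmically many cardinality budgets. It rounds the size thresholds that define the budgets, which a hard constraint does not permit. We keep the thresholds exact and unknown, and show that $O_\epsilon(\log n)$ guessed bits suffice to optimize without exceeding them.

## 1 Introduction

A budgeted packing problem asks for a combinatorial structure of large reward and small total size. Knapsack is the basic example. Budgeted matching and budgeted matroid intersection admit polynomial-time approximation schemes (PTASes) [BBGS11], and a monotone submodular reward can be approximated within $\mathrm e/(\mathrm e-1)$ under a knapsack constraint [Svi04]. In each case the budget bounds the $\ell_1$ norm of the size vector.

Alemán Espinosa, Ibrahimpur and Swamy [AIS26] replaced $\ell_1$ by an arbitrary symmetric monotone norm. This class is closed under maxima, so one such budget can express any number of simultaneous $\ell_p$ and top-$\ell$ budgets.

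**Definition 1.1 (Norm-Budgeted Packing (NormPack)).** We are given a set $E$ of $n$ elements with sizes $s_e\ge0$, a downward-closed family $\mathcal F\subseteq2^E$, a reward function $g$, a symmetric monotone norm $f$ on $\mathbb R^E$ and a budget $B\ge0$. Let $s[S]$ be the vector that agrees with $s$ on $S$ and is zero elsewhere. The problem is
$$\text{maximize } g(S)\quad\text{subject to}\quad S\in\mathcal F,\quad f(s[S])\le B.$$
The norm is accessed through an oracle that decides whether $f(x)\le B$. Unless stated otherwise the reward is linear: $g(S)=\sum_{e\in S}r_e$ with $r\ge0$.

To our knowledge, the best previous guarantees are the following, all from [AIS26].

1. (Knapsack) There is a PTAS when $\mathcal F=2^E$. With a monotone submodular reward there is a constant-factor approximation.
2. (Matroids and matching) The ratio is $(k+1)(1+\epsilon)$ for $k$-set systems. This gives $2+\epsilon$ for a matroid, and $3+\epsilon$ for matroid intersection and matching.
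3. (Generalized assignment) Here the norm is applied to machine loads (Definition 8.1). There is a PTAS on related machines, and the ratio on unrelated machines is $4.582+\epsilon$.

These results leave open whether a norm budget makes matching and matroid problems harder to approximate than a linear budget does. We show that it does not.

### Our Contributions

Our algorithms are randomized and run in polynomial time for fixed $\epsilon>0$. Their output always satisfies the budget, and the reward guarantees hold in expectation.

1. (Theorems 4.1 and 5.1) We reduce NormPack to a problem with $O_\epsilon(\log n)$ cardinality budgets and hidden size thresholds. We solve its fractional version over two polymatroids to within any fixed accuracy.
2. (Theorems 6.1 and 7.1) We give a PTAS for matroids, for matroid intersection (including bipartite $b$-matching), and for matching in general graphs. These problems contain knapsack and are NP-hard. For matroids given by an oracle, there is no fully polynomial scheme even when $f=\ell_1$ [DKS24].
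3. (Theorem 8.1(a)) We give an $(\mathrm e/(\mathrm e-1)+\epsilon)$-approximation for monotone submodular rewards under a matroid and a norm budget. This is optimal already for a cardinality constraint [NW78, Fei98].
4. (Theorem 8.1(b)) We improve the ratio for generalized assignment from $4.582+\epsilon$ to $\mathrm e/(\mathrm e-1)+\epsilon$.

The proofs use only that $f$ is symmetric and monotone.

## 2 Related Work

**Minimum-Norm Optimization:** Chakrabarty and Swamy [CS19] showed how to minimize a symmetric norm by guessing the optimal sorted vector approximately at geometrically spaced positions. Chen, Li, Rabani and Zhang [CLRZ25] turned this into a general reduction to $O(\log n)$ groups with geometrically growing cardinality budgets. They handle the first few groups by enumeration and the others by LP rounding. Section 4 follows this plan. They treat the norm as an objective and lose a constant factor in it. They do not consider maximizing reward under a hard norm budget.

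**Multi-budgeted Optimization:** For rounding we use the schemes of Chekuri, Vondrák and Zenklusen [CVZ10, CVZ11]. We bound the reward of an overfull sample by splitting it into feasible sets, an idea of Kulik, Shachnai and Tamir [KST13]. For generalized assignment with fixed capacities, Fleischer et al. [FGMS11] obtained the ratio $\mathrm e/(\mathrm e-1)$, which Feige and Vondrák [FV06] improved by a small constant.

**Other Techniques:** Chekuri and Khanna [CK05] guess how the optimal reward is divided among logarithmically many classes, and then take the smallest items that supply it. Ene and Nguyen [EN19] combine guesses of this kind with the continuous greedy algorithm [CCPV11]. In our setting the classes also compete for vertices or matroid rank. We control this competition with a potential in the spirit of drift arguments for queues [TE92]. Random bipartitions were used to find short augmenting paths by Lotker, Patt-Shamir and Pettie [LPP15].

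## 3 Preliminaries

We write $x(A)=\sum_{i\in A}x_i$, and $\mathbf 1_A$ for the indicator vector of $A$. Rewards are monotone and submodular with $g(\emptyset)=0$, and are given by a value oracle. Matroids are given by independence oracles. Sizes are scaled to be integers. We assume that $1/\epsilon$ is an integer and at least $6$. We prove bounds with error $O(\epsilon)$, and rescaling $\epsilon$ gives the stated theorems.

Let $\mathrm{OPT}$ be the optimal reward, which we may assume is positive. We discard elements that are infeasible on their own. The best singleton then estimates $\mathrm{OPT}$ within a factor $n$. By trying $O(\log n)$ values, we may assume that we know a number $W$ with
$$2\,\mathrm{OPT}\le W\le4\,\mathrm{OPT}.$$
Every candidate solution is tested with the norm oracle and the best feasible one is returned, so wrong guesses do no harm.

**Modes.** To cover generalized assignment, we allow each element $e$ to have its own set $C_e$ of *modes*. Each mode $c$ has a size $s_c$, and $g$ is defined on sets of modes. A solution chooses a set in $\mathcal F$ and one mode for each chosen element. Coordinate $e$ of the size vector is the size of that mode. Definition 1.1 is the case of one mode per element, and only Section 8 needs more.

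**Polymatroids.** A polymatroid on a finite set $I$ is a polytope $P=\{z\ge0: z(A)\le\operatorname{rk}(A)\ \forall A\subseteq I\}$, where $\operatorname{rk}$ is monotone and submodular with $\operatorname{rk}(\emptyset)=0$. Given an oracle for $\operatorname{rk}$, one can separate over $P$ in polynomial time. The next lemma is Edmonds' greedy formula for a polymatroid intersected with a box.

**Lemma 3.1** (see [Sch03, Chapter 44]). *For $w,y\in\mathbb R_+^I$ and $I^\theta=\{i:w_i>\theta\}$,*
$$\max\{w\cdot z: z\in P,\ z\le y\}=\int_0^\infty\min_{A\subseteq I^\theta}\big(\operatorname{rk}(A)+y(I^\theta\setminus A)\big)\,d\theta.$$

We also need two rounding results.

**Lemma 3.2** ([CVZ11]). *Fix $\gamma\in(0,1/2)$. Given a point $x$ of a matroid intersection polytope or a matching polytope, one can sample in polynomial time an integral solution $R$ with $\mathbb E\mathbf 1_R=(1-\gamma)x$. For every vector $a$ with entries in $[0,1]$, every $\mu\ge\mathbb E\,a(R)$ and every $\delta\in[0,1]$,*
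$$\Pr[a(R)\ge(1+\delta)\mu]\le\exp(-\mu\gamma\delta^2/20).$$

**Lemma 3.3** ([CVZ10]). *Given a point $x$ of a matroid polytope, one can sample in polynomial time an independent set $R$ with $\mathbb E\mathbf 1_R=x$. For $a,\mu,\delta$ as above, $\Pr[a(R)\ge(1+\delta)\mu]\le\exp(-\mu\delta^2/3)$. For monotone submodular $g$, $\mathbb E\,g(R)$ is at least the expected reward of the set that contains each $i$ independently with probability $x_i$.*

## 4 A Reduction to Logarithmic Budgets with Hidden Thresholds

In this section we replace the norm budget by cardinality budgets that imply it exactly.

**Definition 4.1 (Group System).** A *group system* consists of sets $E_1,\dots,E_T\subseteq E$ with budgets $m_1,\dots,m_T\le n$. Each group is either a *head group*, in which case $|E_j|=m_j=1$, or a *tail group*.

A *copy* in group $j$ is a pair $(c,j)$, where $c$ is a mode of an element of $E_j$. Let $U_j$ be the set of these copies. Copies inherit their sizes and rewards from their modes. A set of copies is *independent* if its underlying elements are distinct and form a member of $\mathcal F$.

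Given thresholds $\tau_1^*,\dots,\tau_T^*\ge0$, a copy in group $j$ is *admissible* if its size is at most $\tau_j^*$. A nonnegative vector $x$ on copies is *valid* if it is supported on admissible copies and $x(U_j)\le m_j$ for all $j$.

The algorithm will know the group system but not the thresholds. For the tail budgets we use
$$K=480/\epsilon^6,\qquad \ell_0=K,\qquad m_j=\lfloor\epsilon^2\ell_{j-1}\rfloor/\epsilon,\qquad \ell_j=\ell_{j-1}+m_j.$$
Then $(1-\epsilon)m_j$ is an integer and $\epsilon\ell_{j-1}/2\le m_j\le\epsilon\ell_{j-1}$. Hence
$$(1-\epsilon)\ell_j\le\ell_{j-1},\qquad m_j\ge\frac{\epsilon K}{2}\Big(1+\frac\epsilon2\Big)^{j-1}\ge\frac{\epsilon^2Kj}{4}.\tag{1}$$

**Theorem 4.1.** *One can list $n^{O(K)}$ group systems, each with $T=O(K+\epsilon^{-1}\log n)$, such that one of them has integer thresholds $\tau^*$ with the following properties.*

*(a) There is an independent set $O^*$ of copies such that $\mathbf 1_{O^*}$ is valid and $g(O^*)\ge(1-\epsilon)\mathrm{OPT}$. Its underlying modes form a subset of an optimal solution.*

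*(b) Every independent set $R$ of admissible copies with $|R\cap U_j|\le(1-\epsilon)m_j$ for all tail groups $j$ satisfies the norm budget.*

*Proof.* Enumerate a set $H\subseteq E$ with $|H|\le K$, and an integer $T_1$ that is either $0$ or satisfies $\ell_{T_1-1}<n$. Groups $1,\dots,T_1$ are tail groups, with $E_j=E\setminus H$ and the budgets above. Each element of $H$ gets its own head group.

Let $O$ be an optimal solution, sorted by non-increasing size. If $|O|\le K$, let $H$ consist of its elements and let $T_1=0$.

Otherwise, split the first $K$ members of $O$ into $1/\epsilon$ equal parts. By submodularity, the losses caused by deleting a single part sum to at most $g(O)$. Delete a part whose loss is at most $\epsilon\,\mathrm{OPT}$, and let $H$ consist of the elements of the other parts. Put the members in positions $\ell_{j-1}+1,\dots,\ell_j$ into tail group $j$, and let $T_1$ be the last group that receives a member.

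In both cases, the threshold of each group is the largest size of a member of $O$ placed in it. The undeleted members form $O^*$, which proves (a).

For (b), we show that for each $\theta\ge0$, the set $R$ has at most as many members of size above $\theta$ as $O$ has.

- Suppose that no tail threshold exceeds $\theta$. Then all such members of $R$ lie in distinct head groups, and each is no larger than the corresponding member of $O$.
- Otherwise, let $j$ be the last tail group with $\tau_j^*>\theta$. Then $R$ has at most $|H|+(1-\epsilon)(m_1+\dots+m_j)=(1-\epsilon)\ell_j\le\ell_{j-1}$ such members. The set $O$ has more than $\ell_{j-1}$.

So the sorted size vector of $R$ is coordinatewise at most that of $O$. Symmetry and monotonicity give $f(s[R])\le f(s[O])\le B$. ∎

From now on, the analysis refers to this group system and these thresholds. Because the budgets grow geometrically, randomized rounding can respect all of them at once.

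**Lemma 4.2.** *Let $R$ be a random independent set of admissible copies. Suppose that for every tail group $j$ and every integer $k\ge1$,*
$$\Pr\big[|R\cap U_j|>k(1-\epsilon)m_j\big]\le2\exp(-k\epsilon^3m_j/40).\tag{2}$$
*Output $R$ if it satisfies the norm budget, and $\emptyset$ otherwise. The expected reward is at least $\mathbb E\,g(R)-2\epsilon\,\mathrm{OPT}$.*

*Proof.* Let $\kappa$ be the least positive integer with $|R\cap U_j|\le\kappa(1-\epsilon)m_j$ for all tail groups. We can split $R$ into $\kappa$ sets to which Theorem 4.1(b) applies. Thus $g(R)\le\kappa\,\mathrm{OPT}$, and $R$ is feasible when $\kappa=1$.

Let $\sigma$ be the sum of $\exp(-\epsilon^3m_j/40)$ over the tail groups. By (1), $\sigma\le\sum_{j\ge1}\exp(-3j/\epsilon)\le\epsilon/3$. By (2), $\Pr[\kappa>k]\le2\sigma^k$. The expected discarded reward is therefore at most
$$\mathrm{OPT}\cdot\Big(2\Pr[\kappa>1]+\sum_{k\ge2}\Pr[\kappa>k]\Big)\le6\sigma\,\mathrm{OPT}\le2\epsilon\,\mathrm{OPT}.\qquad∎$$

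## 5 Optimizing with Hidden Thresholds

It remains to find a good valid fractional solution. Enumerating the thresholds takes $n^{\Theta(T)}$ guesses, which is quasi-polynomial. We will use only $2^{O_\epsilon(T)}$.

We work with an abstract set of *items* $I=I_1\sqcup\dots\sqcup I_T$. It comes with sizes, weights $w\ge0$, group budgets $m_j$ and two polymatroids $P_1,P_2$. Validity is defined as in Definition 4.1. Let $1/\eta\ge2$ be an integer.

**Theorem 5.1.** *Given $W>0$, one can compute a list of $(1/\eta)^{O(T/\eta^2)}$ points of $P_1\cap P_2$, in polynomial time per point, with the following property. For all thresholds $\tau^*$ and every valid $o\in P_1\cap P_2$ with $w\cdot o\le W$, the list contains a valid $x$ with*
$$w\cdot x\ge w\cdot o-5\eta W.$$

We first describe the idea. Let $o^j$ be the restriction of $o$ to $I_j$. We make a constant number of passes over the groups and add one vector for each group in each pass. At each step we guess the weight of $o^j$, and the amount by which $o^j$ would increase a congestion potential. We then use the *smallest* threshold at which some vector does as well on both counts. Since $o^j$ is such a vector, this threshold is at most $\tau_j^*$. The potential ensures that the average of the passes is close to $P_1\cap P_2$.

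### 5.1 The Congestion Potential

For a polymatroid $P$, a number $\lambda>0$ and a vector $y\ge0$, define
$$d^P_\lambda(y)=\min\{w\cdot(y-z): z\in\lambda P,\ z\le y\}.$$
This is the weight that must be removed from $y$ to make it fit in $\lambda P$. It lies between $0$ and $w\cdot y$, and it is non-increasing in $\lambda$.

**Lemma 5.2.** *The function $d_\lambda=d^P_\lambda$ is convex and non-decreasing. Moreover:*

*(a) if $y\le y'$ and $v\ge0$, then $d_\lambda(y+v)-d_\lambda(y)\le d_\lambda(y'+v)-d_\lambda(y')$;*

*(b) if $o\in P$, then $d_\lambda(y+o)\le d_\lambda(y)+w\cdot o$ and $d_{\lambda+1}(y+o)\le d_\lambda(y)$.*

*Proof.* Lemma 3.1 gives
$$d_\lambda(y)=\int_0^\infty h_\theta(y)\,d\theta,\qquad h_\theta(y)=\max_{A\subseteq I^\theta}\big(y(A)-\lambda\operatorname{rk}(A)\big).$$
Each $h_\theta$ is convex and non-decreasing. Let $A,A'$ be maximizers for two arbitrary vectors $y,y'$. Writing $\vee$ and $\wedge$ for the coordinatewise maximum and minimum, we have
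$$(y\vee y')(A\cup A')+(y\wedge y')(A\cap A')\ge y(A)+y'(A').$$
Together with the submodularity of $\operatorname{rk}$, this gives $h_\theta(y\vee y')+h_\theta(y\wedge y')\ge h_\theta(y)+h_\theta(y')$.

So the increase of $h_\theta$ caused by raising one coordinate by a fixed amount is non-decreasing in the other coordinates. By convexity it is non-decreasing in that coordinate as well. Adding $v$ one coordinate at a time and integrating over $\theta$ proves (a).

For (b), let $z$ attain $d_\lambda(y)$. Use $z\in\lambda P$ for the first inequality and $z+o\in(\lambda+1)P$ for the second. ∎

Set $N=\eta^{-2}$, $\Lambda=(1+\eta)N$ and $u=\eta W/T$. Define
$$D_\lambda=d^{P_1}_\lambda+d^{P_2}_\lambda,\qquad \Psi_t=\sum_{\lambda=t}^{\Lambda}D_\lambda\quad(1\le t\le N+1).$$

### 5.2 Runs and Advice

A *run* starts from $y=0$ and consists of passes $t=1,\dots,N$. Pass $t$ consists of steps $(t,1),\dots,(t,T)$. The run is guided by *advice*, which consists of nonnegative integers $a_j$ and $b_{t,j}$. Step $(t,j)$ adds to the current vector $y$ a point of
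$$Q_{t,j}=\big\{v\in\mathbb R_+^{I_j}:\ v(I_j)\le m_j,\ \ w\cdot v\le(a_j+1)u,\ \ \Psi_t(y+v)-\Psi_t(y)\le b_{t,j}u\big\}.$$

The set $Q_{t,j}$ is a polytope. We can optimize over it with the ellipsoid method, after introducing the vector $z$ of each term of $\Psi_t(y+v)$ as a variable. The vector $y$ appears only in the right-hand sides of this LP. Taking vertex solutions therefore adds only polynomially many bits to the common denominator of $y$ in each step.

Fix $o\in P_1\cap P_2$ with $w\cdot o\le W$ and $o(I_j)\le m_j$ for all $j$. The advice is *correct for $o$* if
$$a_j=\Big\lfloor\frac{w\cdot o^j}{u}\Big\rfloor,\qquad b_{t,j}=\Big\lceil\frac{\Psi_t(y+o^j)-\Psi_t(y)}{u}\Big\rceil,$$
where $y$ is the vector just before step $(t,j)$. Correct advice is thus defined step by step along the run. It guarantees $o^j\in Q_{t,j}$.

**Lemma 5.3.** *Every run with correct advice has the following properties, whichever points of the sets $Q_{t,j}$ it chooses.*

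*(a) $\sum_ja_j\le T/\eta$, and $\sum_jb_{t,j}\le4T/\eta^3$ for every $t$.*

*(b) From the final vector $y$ one can compute $z\le y$ with $z\in\Lambda(P_1\cap P_2)$ and $w\cdot(y-z)\le3\eta NW$.*

*Proof.* Let $y^t$ be the vector after pass $t$, with $y^0=0$. The vector before step $(t,j)$ is at most $y^t+o^1+\dots+o^{j-1}$. By Lemma 5.2(a),
$$b_{t,j}u\le\Psi_t(y^t+o^1+\dots+o^j)-\Psi_t(y^t+o^1+\dots+o^{j-1})+u.$$
Summing over $j$ gives $u\sum_jb_{t,j}\le\Psi_t(y^t+o)-\Psi_t(y^t)+\eta W$.

Now apply Lemma 5.2(b) to $\Psi_t(y^t+o)$. We use its first inequality for the term $\lambda=t$ and its second for the other terms:
$$\Psi_t(y^t+o)\le D_t(y^t)+2W+\sum_{\lambda=t}^{\Lambda-1}D_\lambda(y^t)\le D_t(y^t)+2W+\Psi_t(y^t).$$
With the definition of $Q_{t,j}$, we conclude that
$$\Psi_t(y^t)-\Psi_t(y^{t-1})\le u\sum_jb_{t,j}\le D_t(y^t)+3W.\tag{3}$$

For (a), the bound on $\sum_j a_j$ follows from $w\cdot o\le W$. Each pass adds weight at most $(1+\eta)W$, so $D_t(y^t)\le2w\cdot y^t\le3NW$. Since $N\ge4$, (3) gives $u\sum_jb_{t,j}\le4NW$, as required.

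For (b), note that $\Psi_{t+1}=\Psi_t-D_t$. Hence (3) says
$$\Psi_{t+1}(y^t)\le\Psi_t(y^{t-1})+3W.$$
Therefore $\Psi_{N+1}(y^N)\le3NW$. This sum has $1/\eta$ terms, each at least $D_\Lambda(y^N)$. So $D_\Lambda(y^N)\le3\eta NW$. Let $z^1$ and $z^2$ attain $d_\Lambda^{P_1}(y^N)$ and $d_\Lambda^{P_2}(y^N)$, and take $z=z^1\wedge z^2$. ∎

*Proof of Theorem 5.1.* Enumerate all advice that obeys the bounds of Lemma 5.3(a). The number of nonnegative integer vectors of length $T$ with sum at most $CT$ is $\binom{CT+T}{T}\le(\mathrm e(C+1))^T$. We choose $N+1$ such vectors, so there are $(1/\eta)^{O(T/\eta^2)}$ possibilities.

In step $(t,j)$, let $\tau$ range over $0$ and the item sizes. Find the least $\tau$ for which some $v\in Q_{t,j}$ has $w\cdot v\ge a_ju$ and is supported on items of size at most $\tau$. Add this $v$ to $y$. If there is no such $\tau$, abandon the run. At the end, compute $z$ as in Lemma 5.3 and put $x=z/\Lambda$ on the list.

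The run whose advice is correct for $o$ is among those enumerated. In each of its steps $o^j$ is a candidate, so the step succeeds with $\tau\le\tau_j^*$. Also $x(I_j)\le Nm_j/\Lambda\le m_j$. Thus $x$ is valid. Finally, $w\cdot y\ge N(w\cdot o-\eta W)$, so
$$w\cdot x\ge\frac{w\cdot o-4\eta W}{1+\eta}\ge w\cdot o-5\eta W.\qquad∎$$

## 6 Matroid Intersection Problem

In this section and the next, the reward is linear and each element has one mode.

**Theorem 6.1.** *NormPack has a randomized PTAS when $\mathcal F$ consists of the independent sets of a matroid, or of the common independent sets of two matroids.*

We state the rounding step so that it also covers matchings. Let $P$ be the convex hull of the indicator vectors of independent sets of copies.

**Lemma 6.2.** *Let $\mathcal F$ be a matroid intersection or the family of matchings of a graph. Given $x\in P$, one can sample a feasible solution in polynomial time. If $x$ is valid, its expected reward is at least $(1-4\epsilon)\,r\cdot x-2\epsilon\,\mathrm{OPT}$.*

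*Proof.* Let $\bar x_e=\sum_jx_{(e,j)}$. Apply Lemma 3.2 with $\gamma=\epsilon$ to $(1-3\epsilon)\bar x$, obtaining $\bar R\in\mathcal F$. Independently replace each $e\in\bar R$ by one of its copies, choosing $(e,j)$ with probability $x_{(e,j)}/\bar x_e$. The resulting set $R$ is independent, lies in the support of $x$, and has expected reward at least $(1-4\epsilon)\,r\cdot x$.

Suppose that $x$ is valid. Fix a tail group $j$ and an integer $k\ge1$, and let $\mu=k(1-3\epsilon)m_j\ge km_j/2$. The conditional mean of $|R\cap U_j|$ given $\bar R$ is a linear function of $\bar R$. Its coefficients lie in $[0,1]$ and its expectation is at most $\mu$. By Lemma 3.2, it exceeds $(1+\epsilon)\mu$ with probability at most $\exp(-\mu\epsilon^3/20)$.

If it does not, the Chernoff bound shows that $|R\cap U_j|$ exceeds $(1+\epsilon)^2\mu$ with probability at most $\exp(-\mu\epsilon^2/3)$. Since $(1+\epsilon)^2(1-3\epsilon)\le1-\epsilon$, condition (2) holds. Now apply Lemma 4.2. ∎

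*Proof of Theorem 6.1.* A single matroid is the case of two equal matroids. For each group system of Theorem 4.1, make the copies of each element parallel in both matroids, and let $P_1,P_2$ be the resulting matroid polytopes. By Edmonds' intersection theorem, $P=P_1\cap P_2$.

Apply Theorem 5.1 with the copies as items, $w=r$ and $\eta=\epsilon$. The list has polynomial length because $T=O_\epsilon(\log n)$. Taking $o=\mathbf 1_{O^*}$ shows that it contains a valid $x$ with $r\cdot x\ge(1-\epsilon)\mathrm{OPT}-5\epsilon W$. Round every point on the list by Lemma 6.2 and return the best result. Its expected reward is $(1-O(\epsilon))\mathrm{OPT}$. ∎

## 7 Matching Problem

**Theorem 7.1.** *NormPack has a randomized PTAS when $\mathcal F$ is the family of matchings of an arbitrary graph.*

The copies now form a multigraph, and $P$ is its matching polytope. The odd-set constraints prevent a direct use of Theorem 5.1. We show that from any point of $P$, a step of constant length toward any matching can almost be realized by a mixture of bipartite matchings. Put $L=1/\epsilon$ and $\gamma=2^{-3L}$.

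**Lemma 7.2.** *Given $x\in P$, one can construct in polynomial time a set $I$ of duplicates of edges, and two polymatroids $P_1,P_2$ on $I$, with the following properties. Here $\pi$ is the linear map that adds up the duplicates of each edge.*

*(a) $\pi(P_1\cap P_2)\subseteq P$.*

*(b) Every matching $O$ has a subset $O'$ with $r(O')\ge(1-\epsilon)r(O)$ and $(1-\gamma)x+\gamma\mathbf 1_{O'}\in\pi(P_1\cap P_2)$.*

*Proof.* Write $x=\sum_M\alpha_M\mathbf 1_M$ as a convex combination of polynomially many matchings. The *cells* of $M$ are its edges and the vertices it leaves uncovered. Let $\Omega$ be a uniform sample space of $3L$-wise independent unbiased bits, with one bit available for each cell. Such a space of size $n^{O(L)}$ can be constructed in polynomial time [ABI86].

A pair $(M,\omega)$ with $\omega\in\Omega$ defines a bipartition of the vertices. The bit of an uncovered vertex gives its side. The bit of an edge of $M$ says which endpoint goes left, and the other endpoint goes right. Let $G_{M,\omega}$ be the bipartite graph of all crossing edges. It contains $M$.

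Let $I$ be the disjoint union of the edge sets of these graphs. The polymatroid $P_1$ bounds the total value at each left vertex of $G_{M,\omega}$ by $\alpha_M/|\Omega|$. The polymatroid $P_2$ does the same at the right vertices. Fractional matchings of bipartite subgraphs lie in $P$, which gives (a).

For (b), we use the following subset of $O$ for each $M$. The components of $M\cup O$ are paths and even cycles. Along each component, divide the edges of $O$ into consecutive blocks of $L$ edges, with fewer than $L$ left over. Delete an edge of least reward from each full block, and call the remaining set $O_M$. Then $r(O_M)\ge(1-\epsilon)r(O)$.

Each component $Z$ of $M\cup O_M$ has at most $3L-3$ edges of $O_M$, so it meets at most $3L$ cells. Since $Z$ is bipartite, some setting of the bits of these cells makes all its edges cross. Hence $p_Z=\Pr_\omega[Z\subseteq G_{M,\omega}]\ge\gamma$.

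Define a fractional matching of $G_{M,\omega}$ one component at a time. If $Z\subseteq G_{M,\omega}$, use
$$\frac{\gamma}{p_Z}\mathbf 1_{O_M\cap Z}+\Big(1-\frac{\gamma}{p_Z}\Big)\mathbf 1_{M\cap Z}.$$
Otherwise use $\mathbf 1_{M\cap Z}$. The average over $\omega$ is $(1-\gamma)\mathbf 1_M+\gamma\mathbf 1_{O_M}$.

Scaling these fractional matchings by $\alpha_M/|\Omega|$ gives a point of $P_1\cap P_2$ with image $(1-\gamma)x+\gamma o'$, where
$$o'=\sum_M\alpha_M\mathbf 1_{O_M},\qquad 0\le o'\le\mathbf 1_O,\qquad r\cdot o'\ge(1-\epsilon)r(O).\tag{4}$$
This is (b), in which the subset $O'$ is to be read as a *fractional* subset: $\mathbf 1_{O'}$ stands for the vector $o'$ in (4). Only the properties in (4) are claimed, and only they are used below. ∎

*Proof of Theorem 7.1.* Start with $x_0=0$. Given $x_i\in P$, apply Lemma 7.2, letting duplicates inherit their groups, sizes and rewards. Apply Theorem 5.1 with $w=r$ and $\eta=\epsilon\gamma$. Branch over the points of its list, and let $x_{i+1}$ be the image of the chosen point under $\pi$. If $r\cdot x_{i+1}>W$, scale $x_{i+1}$ down to reward $W$. Stop at depth $\lceil\gamma^{-1}\ln(1/\epsilon)\rceil$. The depth is constant, so the whole tree is computed in polynomial time.

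Suppose that $x_i$ is valid, and let $o'$ be as in (4) for $O=O^*$. The vector $(1-\gamma)x_i+\gamma o'$ is valid and has reward at most $W$. The same holds for its preimage in $P_1\cap P_2$. Let
$$\zeta_i=\max\{0,\ (1-\epsilon)r(O^*)-r\cdot x_i\}.$$
By Theorem 5.1, some branch gives a valid $x_{i+1}$ with $\zeta_{i+1}\le(1-\gamma)\zeta_i+5\epsilon\gamma W$. Since $\zeta_0\le W$, some leaf is valid and has $\zeta\le6\epsilon W$. Rounding all leaves by Lemma 6.2 gives expected reward $(1-O(\epsilon))\mathrm{OPT}$. ∎

## 8 Submodular Rewards and Generalized Assignment

**Definition 8.1 (Norm-Budgeted Generalized Assignment).** We are given a set $E$ of machines and a set of jobs. Job $h$ has processing time $p_{eh}\ge0$ and reward $r_{eh}\ge0$ on machine $e$. We assign some of the jobs to machines so that the vector of machine loads has norm at most $B$. The goal is to maximize the total reward.

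**Theorem 8.1.** *For fixed $\epsilon>0$, one can find in polynomial time a feasible solution of expected reward at least $(1-1/\mathrm e-\epsilon)\mathrm{OPT}$ for*

*(a) NormPack with a monotone submodular reward, when $\mathcal F$ is a matroid;*

*(b) norm-budgeted generalized assignment.*

We treat both as problems with modes, where $\mathcal F$ is a matroid. The runs of Section 5.2 stay the same. Each step now selects its point of $Q_{t,j}$ by a short phase of continuous greedy.

For a nonnegative vector $X$ on modes, let $R(X)$ contain each mode $c$ independently with probability $1-\exp(-X_c)$. Put
$$G(X)=\mathbb E\,g(R(X)),\qquad \Delta_c(X)=\frac{\partial G}{\partial X_c}(X)=\mathbb E\big[g(R(X)\cup\{c\})-g(R(X))\big].$$
By submodularity, $\Delta_c$ is non-increasing in $X$. For $Y\ge0$, the set $R(X+Y)$ is distributed as the union of $R(X)$ and an independent sample $R(Y)$. The latter is empty with probability $\exp(-\|Y\|_1)$. Hence
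$$\Delta_c(X+Y)\ge(1-\|Y\|_1)\Delta_c(X).\tag{5}$$

Take $\eta=\epsilon$ and $\delta=u/n$. We access the modes through a *mode oracle*, implemented in Section 8.2. Given $X$, an element $e$ and a threshold $\tau$, it returns a mode $c\in C_e$ with $s_c\le\tau$ and a number $\phi\ge0$ such that
$$\Delta_c(X)-\delta\le\phi\le\Delta_c(X),\qquad \phi\ge\min\{W,\Delta_{c'}(X)\}-\delta\quad\text{for all }c'\in C_e\text{ with }s_{c'}\le\tau.\tag{6}$$
If $e$ has no mode of size at most $\tau$, it returns $\phi=0$.

### 8.1 The Fractional Solution

For a vector $x$ on copies, $G(x)$ denotes the value of $G$ after the copies of each mode are added up.

**Lemma 8.2.** *With a mode oracle, one can compute in polynomial time a list of points of the matroid polytope on copies, each with polynomial support. The list contains a valid $x$ with*
$$G(x)\ge(1-1/\mathrm e)\,g(O^*)-9\eta W.$$

*Proof.* **Items.** The items of group $j$ are the triples $i=(e,j,\omega)$ with $e\in E_j$ and $\omega\in\{0,\delta,2\delta,\dots,W\}$. The weight of this item is $w_i=\omega$. Make all items of an element parallel, and let $P_1=P_2$ be the resulting matroid polytope.

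Order the modes of $O^*$ group by group. For $c\in O^*$, let $O^*_{<c}$ be the set of earlier modes, and define
$$\beta_c(X)=\mathbb E\big[g(R(X)\cup O^*_{<c}\cup\{c\})-g(R(X)\cup O^*_{<c})\big].$$
Let $\omega_c$ be $\beta_c(0)$ rounded up to a multiple of $\delta$. Let $o$ be the indicator vector of the items $(e,j,\omega_c)$, where $(c,j)\in O^*$ and $c\in C_e$. Then $o\in P_1$, $o(I_j)\le m_j$ and $w\cdot o\le g(O^*)+u\le W$. So Lemma 5.3 applies to $o$.

Let $\beta^j(X)$ be the sum of $\beta_c(X)$ over the members of $O^*$ in group $j$. It is non-increasing in $X$, and
$$\beta_c(X)\le\min\{\omega_c,\Delta_c(X)\},\qquad \sum_j\beta^j(X)\ge g(O^*)-G(X).\tag{7}$$
Moreover,
$$\beta^j(X)\ge\beta^j(X_0)-\big(G(X)-G(X_0)\big)\qquad\text{for }X\ge X_0.\tag{8}$$
To see (8), write $\beta^j(X)=\mathbb E\,g(R(X)\cup A')-\mathbb E\,g(R(X)\cup A)$, where $A$ and $A'$ are the parts of $O^*$ in the first $j-1$ and the first $j$ groups. From $X_0$ to $X$, the first term does not decrease. By submodularity, the second increases by at most $G(X)-G(X_0)$.

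**Algorithm.** Besides $y$, a run maintains a vector $X$ on modes, initially zero. In step $(t,j)$, a *trial* with threshold $\tau$ starts from the current $X$ and repeats the following $n$ times.

1. Call the oracle on $(X,e,\tau)$ for each $e\in E_j$, obtaining $(c_e,\phi_e)$. For $i=(e,j,\omega)$, set $\rho_i=\min\{\omega,\phi_e\}$.
2. Find $v\in Q_{t,j}$ maximizing $\rho\cdot v$.
3. For each $i=(e,j,\omega)$ with $\rho_iv_i>0$, create a *piece* of item $i$. It has mode $c_e$, *credit* $\rho_iv_i/(nN)$, and *mass* equal to its credit divided by $\phi_e$. Add its mass to $X_{c_e}$.

The run receives one more nonnegative integer of advice, $k_{t,j}$, for each step. We enumerate these subject to $\sum_jk_{t,j}\le T/\eta$, so the number of runs remains polynomial. A trial *succeeds* if its total credit is at least $k_{t,j}u/N$.

If the trial at the largest mode size fails, abandon the run. Otherwise, treat $\tau=-1$ as failing, and use binary search to find an integer $\tau$ that succeeds while $\tau-1$ fails. This does not require success to be monotone in $\tau$. Keep the trial at $\tau$ and undo the others. Add to $y$ the average of its $n$ vectors $v$, which lies in $Q_{t,j}$ by convexity.

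The pieces of item $i$ have total mass at most $y_i/N$ and total credit at most $w_iy_i/N$. At the end, compute $z$ as in Lemma 5.3. Multiply the mass and credit of each piece of item $i$ by $z_i/((1+\eta)y_i)$. Let $x_{(c,j)}$ be the total remaining mass of the pieces with mode $c$ in group $j$. Item $i$ now has mass at most $z_i/\Lambda$. Hence $x$ lies in the matroid polytope and $x(U_j)\le m_j$.

**Validity.** Consider a step in which $a_j$ and $b_{t,j}$ are correct for $o$. Let $X_0$ be the value of $X$ at its start. Any trial adds mass at most $m_j/N\le n/N$. By (6), and because the derivatives $\Delta_c$ are non-increasing,
$$\text{increase of }G\text{ during a trial}\ \le\ \text{credit of the trial}+u/N\ \le\ (a_j+2)u/N.\tag{9}$$
Suppose that $\tau\ge\tau_j^*$. Since $o^j\in Q_{t,j}$, (6)–(9) show that every repetition has
$$\rho\cdot v\ \ge\ \rho\cdot o^j\ \ge\ \beta^j(X)-u\ \ge\ \xi,\qquad\text{where }\ \xi=\beta^j(X_0)-(a_j+2)u/N-u.$$
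The number $\xi$ does not depend on $\tau$. We define the correct advice to be $k_{t,j}=\max\{0,\lfloor\xi/u\rfloor\}$. It is among the advice enumerated, because $\sum_j\beta^j(0)=g(O^*)\le W$.

With this advice, every $\tau\ge\tau_j^*$ succeeds. So the binary search returns some $\tau\le\tau_j^*$. Thus the run with correct advice produces a valid $x$. The trial it keeps in this step has credit at least $(\xi-u)/N$.

**Reward.** In that run, let $X^t$ and $\Gamma_t$ be the value of $X$ and the total credit after pass $t$. Summing the first inequality of (9) gives $G(X^t)\le\Gamma_t+\eta W$. Also $\sum_j(a_j+2)u/N\le\eta W$. By (7),
$$N(\Gamma_t-\Gamma_{t-1})\ge\sum_j\beta^j(X^t)-3\eta W\ge g(O^*)-4\eta W-\Gamma_t.$$
Solving this recurrence, and using $(1+1/N)^{-N}\le1/\mathrm e+\eta$, gives
$$\Gamma_N\ge\big(1-(1+1/N)^{-N}\big)\big(g(O^*)-4\eta W\big)\ge(1-1/\mathrm e)\,g(O^*)-5\eta W.$$
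By Lemma 5.3(b), the credit left after the final scaling is at least $(\Gamma_N-3\eta W)/(1+\eta)$.

To bound $G(x)$, add the scaled pieces in their order of creation. Consider a piece with mode $c_e$, created in a repetition that started from $X$. That repetition added a vector $Y$ with $\|Y\|_1\le1/N$. While the scaled piece is being added, the current vector is at most $X+Y$. By (5) and (6), $G$ grows at rate at least $(1-1/N)\phi_e$ per unit of mass. So each piece contributes at least $1-\eta^2$ times its remaining credit. Therefore
$$G(x)\ge(1-\eta)(\Gamma_N-3\eta W)\ge(1-1/\mathrm e)\,g(O^*)-9\eta W.\qquad∎$$

### 8.2 Rounding and the Mode Oracle

*Proof of Theorem 8.1.* For each $x$ listed by Lemma 8.2, apply Lemma 3.3 to $(1-2\epsilon)x$ to obtain a set $R$ of copies. Sampling the copies independently includes each mode with at least the probability used in $G$. Also, $G$ is concave along nonnegative directions. Hence
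$$\mathbb E\,g(R)\ge G((1-2\epsilon)x)\ge(1-2\epsilon)G(x).$$
If $x$ is valid, the tail bound of Lemma 3.3 with $\mu=k(1-2\epsilon)m_j$ and deviation $\epsilon$ gives (2). By Lemma 4.2, the best output has expected reward $(1-1/\mathrm e-O(\epsilon))\mathrm{OPT}$. It remains to implement the mode oracle.

(a) Each element has one mode $c$, and its marginal rewards lie in $[0,W]$. By Hoeffding's inequality, polynomially many samples estimate $\Delta_c(X)$ within $\delta/2$, with exponentially small failure probability. Subtract $\delta/2$ from the estimate and let $\phi$ be the positive part. We store the answers so that repeated calls agree. There are polynomially many calls over all runs, so with probability at least $1-\epsilon$ they all satisfy (6).

(b) The elements are the machines, and $\mathcal F=2^E$. The modes of machine $e$ are the pairs $(e,J)$, where $J$ is a set of jobs. The size of this mode is $\sum_{h\in J}p_{eh}$. Define
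$$g(S)=\sum_hg_h(S),\qquad g_h(S)=\max\big(\{0\}\cup\{r_{eh}:(e,J)\in S,\ h\in J\}\big).$$
This function is monotone and submodular. Every assignment gives a solution with the same loads and reward. Conversely, a solution gives an assignment with the same reward if we keep each job only on its most rewarding chosen machine. This can only decrease the loads. The best feasible assignment of a single job estimates $\mathrm{OPT}$ within the number of jobs, so $W$ can be guessed as before.

The derivative is additive over jobs:
$$\Delta_{(e,J)}(X)=\sum_{h\in J}\mathbb E\max\{0,\ r_{eh}-g_h(R(X))\}.$$
For $\theta\ge0$ we have $\Pr[g_h(R(X))\le\theta]=\exp(-\sum X_{(e',J')})$, where the sum is over the modes with $h\in J'$ and $r_{e'h}>\theta$. Since $X$ has polynomial support, we can compute nonnegative lower estimates of the job terms with total error at most $\delta/2$.

Choosing $J$ is now a knapsack problem with capacity $\tau$. Solve it with relative error $\delta/(2W)$ by the fully polynomial scheme of [IK75], and let $\phi$ be the estimated profit of the chosen set. This satisfies (6). It takes polynomial time because $W/\delta=nT/\eta$. ∎

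## 9 Concluding Remarks

For matroids, matroid intersection, matching, and submodular rewards over a matroid, a hard budget in any symmetric monotone norm permits the same approximation ratio as a linear budget, up to $\epsilon$. The logarithmic budgets of [CLRZ25] keep the number of groups small. The congestion potential then reduces the guessing to a constant number of bits per group on average.

Several questions remain. Our running times are large polynomials, especially for non-bipartite matching, and our rounding is randomized. We have not improved the bounds of [AIS26] for non-bipartite $b$-matching or general $k$-set systems. We also do not claim that our ratio for generalized assignment is optimal, since a slightly better one is known for $f=\ell_\infty$ [FV06].
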